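\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SHF}{\mathscr{Z}^{\theta}_{t}}
\newcommand{\SHE}{\mathscr{Z}^{\theta,\eps}_{t}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title[A short proof of the moment bound for the SHF]
{A short proof of the moment bound for the critical 2d SHF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof that the $N$-th moment of the critical
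two-dimensional stochastic heat flow at time $t\geq1$ is at most
$\exp(t\exp(CN))$. This contains the bound $\exp(t\exp(CN\log N))$ of Li and
Wang \cite{LW}, for the same test functions, and matches the order of the lower
bound of Ganguly and Nam \cite{GN}. The proof applies It\^o's formula to one
explicit Lyapunov function, a product of two-body and three-body factors. It
needs no diagram expansion, resolvent formula, or mean-field theory. The same
function bounds the ground-state energy of the $N$-body delta-Bose gas from
below by $-\exp(CN)$, an estimate that Frank and Seiringer \cite{FS} recently
obtained, with the sharp constant, by a longer argument.
\end{abstract}

\maketitle

\noindent Classification AMS 2020: 60H15, 60J65, 81Q10.

\smallskip
\noindent Keywords: critical 2d stochastic heat flow; delta-Bose gas; Lyapunov
function; Jastrow factor.

\setcounter{tocdepth}{1}
\tableofcontents

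\section{Introduction}

The critical two-dimensional stochastic heat flow (SHF) is a family of random
measures $\mathscr{Z}^{\theta}_{s,t}(dx,dy)$ on $\R^2\times\R^2$, indexed by
times $s<t$ and a parameter $\theta\in\R$. Caravenna, Sun, and Zygouras
\cite{CSZ23} constructed it from the partition functions of directed polymers.
It gives a meaning to the planar stochastic heat equation (SHE) with
multiplicative space-time white noise $\xi$, which has no classical solution.

We describe the SHF through the mollified equation. Take a non-negative
$\phi\in C_c^\infty(\R^2)$ of integral one, let $\xi_\eps$ be the spatial
convolution of $\xi$ with $\eps^{-2}\phi(\cdot/\eps)$, and put
\[
R(y):=\int_{\R^2}\phi(y+z)\phi(z)\,dz,\qquad R_a(y):=a^{-2}R(y/a),\quad a>0.
\]
The mollified SHE in the critical window is the It\^o equation
\begin{equation}\label{eq:SHE}
\partial_t\mathbf{X}=\frac12\Delta\mathbf{X}+\beta_\eps\,\mathbf{X}\,\xi_\eps,
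\qquad
\beta_\eps^2:=\frac{2\pi}{\log\eps^{-1}}+\frac{2\pi\kappa}{(\log\eps^{-1})^2},
\end{equation}
where
\[
\kappa:=\frac{\theta}{2}-\log2+\gamma_{\mathrm{EM}}
+\iint R(y)\log|y-y'|\,R(y')\,dy\,dy'
\]
and $\gamma_{\mathrm{EM}}$ is the Euler--Mascheroni constant. Let $\SHE(dx,dy)$
be the measure whose density is the fundamental solution of \eqref{eq:SHE} from
$(x,0)$ to $(y,t)$. Tsai \cite[Theorem 1.3 and Proposition 1.5]{Tsai} proved
that, for every $t>0$,
\begin{equation}\label{eq:conv}
\SHE\longrightarrow\SHF:=\mathscr{Z}^{\theta}_{0,t}
\quad\text{in law, in the vague topology, as }\eps\downarrow0,
\end{equation}
and that the law of the limit does not depend on $\phi$. We therefore fix a
radial $\phi$ supported in the disc of radius $1/2$. Then $R$ is a smooth radial
probability density supported in the unit disc.

The limiting second moment was computed in \cite{BC}, the third in \cite{CSZ19},
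and all integer moments in \cite{GQT}. This paper concerns their growth in the
order $N$. We bound the moments of \eqref{eq:SHE} directly and uniformly in
small $\eps$, and we use \eqref{eq:conv} only to transfer this bound to the SHF
by Fatou's lemma.

\section{Main results}

Section \ref{sec:partI} contains the moment bound, a comparison with earlier
proofs, and a tail estimate. Section \ref{sec:partII} records the consequence
for the delta-Bose gas.

\subsection{Part I: Moments and tails of the SHF}\label{sec:partI}

Write $G_\nu(y):=(2\pi\nu)^{-1}e^{-|y|^2/(2\nu)}$ and
$\SHF(h,f):=\iint h(x)f(y)\,\SHF(dx,dy)$, and likewise for $\SHE$. Our test
functions are those of \cite{LW}.

\begin{definition}
A pair $(h,f)$ of Borel functions on $\R^2$ satisfies \eqref{eq:UBH} if there
are $D_h,C_f,\nu_f>0$ with
\begin{equation}\label{eq:UBH}\tag{UBH}
0\leq h\leq D_h,\qquad 0\leq f\leq C_fG_{\nu_f}.
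\end{equation}
\end{definition}

The estimates involve a length scale and an energy scale:
\begin{equation}\label{eq:scales}
\rho_N:=e^{-800N-|\kappa|},\qquad \Lambda_N:=N\|R\|_\infty\,\rho_N^{-2}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\theta\in\R$ and let $(h,f)$ satisfy \eqref{eq:UBH}. Put
$A:=D_hC_f(2+1/\nu_f)$. For every $t>0$ and every integer $N\geq2$,
\begin{equation}\label{eq:main}
\E[\SHF(h,f)^N]\leq A^N\exp(t\Lambda_N).
\end{equation}
Consequently, there is a constant $C=C(\theta,h,f)>0$ such that
\begin{equation}\label{eq:main2}
\E[\SHF(h,f)^N]\leq\exp(t\exp(CN))\qquad\forall\, t\geq1,\ N\geq2.
\end{equation}
\end{theorem}

The main theorem of Li and Wang \cite[Theorem 2.2]{LW} is \eqref{eq:main2} for
$N\geq3$, with $CN\log N$ in place of $CN$. It follows from Theorem
\ref{thm:main} because $\log N>1$ in that range.

We now compare with earlier work. For square-integrable test functions, the
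resolvent analysis of Gu, Quastel, and Tsai \cite{GQT}, which builds on
\cite{DFT,DR}, gives \eqref{eq:main2} with $CN^2$ in place of $CN$. Ganguly and
Nam \cite{GN} proved a lower bound $\exp(\exp(cN))$ at $t=1$, with one test
function constant. The order of growth in \eqref{eq:main2} is therefore optimal.

Li and Wang start from the diagram expansion of the limiting moments and
integrate out the spatial variables with the spanning-tree formula of \cite{GN}.
They control the time integrals of long diagrams by a Lyapunov-type inequality
for a Markov chain of collision times, and treat short diagrams separately.

Frank and Seiringer \cite{FS} subsequently proved that the ground-state energy
of the delta-Bose gas is $-\exp((8\pi/a_*+o(1))N)$, where $a_*\approx11.70$ is a
sharp Gagliardo--Nirenberg constant. With the semigroup representation of the
moments in \cite{GQT}, this already gives \eqref{eq:main2} for square-integrable
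$h$ and $f$. We thus claim no priority for the order $\exp(CN)$. Their lower
bound on the energy works with the charge operator of the limiting Hamiltonian.
After an energy localization and a mollification, it invokes a stability theorem
of Junge and Visconti \cite{JV}, which rests on a quantum de Finetti theorem.

What is new here is the proof. We write down a function $\Phi\geq1$ of the $N$
particle positions and check, by differentiating twice, that it is a
supersolution for the mollified problem. The limiting Hamiltonian plays no role.
The resulting estimate is pointwise, so a bounded $h\notin L^2$ needs no
additional argument. The price is a poor constant: $\Lambda_N$ has exponential
rate $1600$, whereas $8\pi/a_*\approx2.15$.

Several ingredients of $\Phi$ are classical. Products of pair factors are known
as Jastrow functions \cite{Jas}. Truncated logarithmic pair factors are standard
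for the planar Bose gas \cite{LY}, and singling out a nearest neighbor goes back
to Dyson \cite{Dys}. The idea of controlling the cross terms of a pair product
by a three-particle Hardy inequality comes from work on many-particle Hardy
inequalities \cite{HHLT,Lun}; Lemma \ref{lem:three} is a pointwise form of an
inequality of this kind. Ground-state transformations for the planar delta-Bose
gas are discussed in \cite{Chen}.

Theorem \ref{thm:main} also removes an iterated logarithm from the tail estimate
in \cite[Theorem 2.3(i)]{LW}.

\begin{corollary}\label{cor:tail}
With $(h,f)$ and $C$ as in Theorem \ref{thm:main}, for all $t\geq1$ and
$z\geq\exp(te^{4C})$,
\[
\mathbb{P}(\SHF(h,f)\geq z)\leq
\exp\Bigl(-\frac{1}{2C}\,(\log z)\,\log\frac{\log z}{t}\Bigr).
\]
\end{corollary}

\subsection{Part II: Energy of the delta-Bose gas}\label{sec:partII}

For $x=(x_1,\ldots,x_N)\in(\R^2)^N$, set
\begin{equation}\label{eq:H}
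V_\eps(x):=\beta_\eps^2\sum_{i<j}R_\eps(x_i-x_j),\qquad
\mathscr{H}^\theta_{N;\eps}:=-\frac12\Delta-V_\eps\quad\text{on }L^2(\R^{2N}).
\end{equation}
The Hamiltonian $\mathscr{H}^\theta_N$ of the delta-Bose gas is the strong
resolvent limit of $\mathscr{H}^\theta_{N;\eps}$ as $\eps\downarrow0$; see
\cite[Theorem 1.6 and Remark 1.8]{GQT}.

\begin{corollary}\label{cor:energy}
Let $\theta\in\R$ and $N\geq2$. Then
$\mathscr{H}^\theta_{N;\eps}\geq-\Lambda_N$ for $0<\eps<\rho_N$, and
$\mathscr{H}^\theta_{N}\geq-\Lambda_N$.
\end{corollary}

This implies the lower bound in \cite[Theorem 2.4]{LW}. It has the exponential
order predicted by Rajeev \cite{Raj} and established in \cite{FS}.

\subsection{Outline and notation}

Section \ref{sec:prelim} recalls the moment formula for the mollified SHE.
Section \ref{sec:proof} states the Lyapunov inequality and deduces Theorem
\ref{thm:main} from it. Section \ref{sec:construction} proves that inequality.
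The two corollaries are proved in Section \ref{sec:cor}.

Throughout, $r_{ij}:=|x_i-x_j|$, the gradient in $x_i$ is denoted by $\nabla_i$,
and $f^{\otimes N}(x):=\prod_if(x_i)$. The set of configurations without
collisions is
\[
\Omega_N:=\{x\in\R^{2N}: r_{ij}>0\text{ for all }i\neq j\}.
\]
It is open and its complement has Lebesgue measure zero. A sum over $(i,j,k)$
runs over ordered triples of distinct indices in $\{1,\ldots,N\}$.

\section{Preliminaries}\label{sec:prelim}

Under $\mathbf{E}_x$, let $B$ be a standard Brownian motion in $\R^{2N}$ started
at $x$. At fixed $\eps$, the $N$-point function of \eqref{eq:SHE} evolves by the
semigroup $\exp(-t\mathscr{H}^\theta_{N;\eps})$; see \cite[(1.4)--(1.6)]{GQT}.
The potential $V_\eps$ is bounded, so the Feynman--Kac formula gives, for
non-negative $h,f\in C_c(\R^2)$,
\begin{equation}\label{eq:FK}
\E[\SHE(h,f)^N]=\int_{\R^{2N}}f^{\otimes N}(x)\,
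\mathbf{E}_x\Bigl[e^{\int_0^tV_\eps(B_s)\,ds}\,h^{\otimes N}(B_t)\Bigr]dx.
\end{equation}

We need only one property of the coupling constant. If
$\ell:=\log\eps^{-1}>|\kappa|$, then
\begin{equation}\label{eq:beta}
\frac{2\pi}{\beta_\eps^2}=\frac{\ell^2}{\ell+\kappa}\geq\ell-\kappa
\geq\log\eps^{-1}-|\kappa|.
\end{equation}

\section{Proof of the moment bound}\label{sec:proof}

\subsection{The Lyapunov inequality}

The following proposition, proved in Section \ref{sec:construction}, is the key
estimate. Neither of its bounds depends on $\eps$.

\begin{proposition}\label{prop:lyap}
Let $N\geq2$ and $0<\eps<\rho_N$. There is a function $\Phi\in C^2(\Omega_N)$
such that, on $\Omega_N$,
\begin{gather}
\frac12\Delta\Phi+V_\eps\Phi\leq\Lambda_N\Phi,\label{eq:super}\\
1\leq\Phi\leq\prod_{i<j}\bigl(1+r_{ij}^{-1/4}\bigr)^{1/N}.\label{eq:size}
\end{gather}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}

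Fix $t>0$, $N\geq2$, and $0<\eps<\rho_N$, and take $\Phi$ from Proposition
\ref{prop:lyap}.

\step{Step 1. It\^o's formula.}
Let $x\in\Omega_N$. Planar Brownian motion does not hit points, so $B$ almost
surely stays in $\Omega_N$. Hence its exit times $\tau_n$ from the sets
$\{|x|<n,\ \min_{i<j}r_{ij}>1/n\}$ increase to infinity. By It\^o's formula and
\eqref{eq:super}, the non-negative process
$\exp(\int_0^s(V_\eps(B_r)-\Lambda_N)\,dr)\,\Phi(B_s)$, stopped at $\tau_n$, is
a supermartingale. Fatou's lemma gives
\begin{equation}\label{eq:ito}
\mathbf{E}_x\Bigl[e^{\int_0^tV_\eps(B_s)\,ds}\,\Phi(B_t)\Bigr]
\leq e^{t\Lambda_N}\Phi(x).
\end{equation}
Since $\Phi\geq1$, we conclude from \eqref{eq:FK} that, for non-negative
$h,f\in C_c(\R^2)$,
\begin{equation}\label{eq:step1}
\E[\SHE(h,f)^N]\leq\|h\|_\infty^N\,e^{t\Lambda_N}
\int_{\R^{2N}}f^{\otimes N}\,\Phi\,dx.
\end{equation}

\step{Step 2. Integration of $\Phi$.}
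Fix $j$. Apply the arithmetic-geometric mean inequality to the $j-1$ numbers
$1+r_{ij}^{-1/4}$, $i<j$, together with $N-j+1$ ones:
\[
\prod_{i=1}^{j-1}\bigl(1+r_{ij}^{-1/4}\bigr)^{1/N}
\leq1+\frac1N\sum_{i=1}^{j-1}r_{ij}^{-1/4}.
\]
We have $\int_{|y|\leq1}|y|^{-1/4}dy=8\pi/7<4$. Thus, whatever
$x_1,\ldots,x_{j-1}$ are, the integral of the right-hand side against
$f(x_j)\,dx_j$ is at most $2\|f\|_1+4\|f\|_\infty$. Insert \eqref{eq:size} into
\eqref{eq:step1} and integrate in the order $x_N,x_{N-1},\ldots,x_1$. This yields
\begin{equation}\label{eq:uniform}
\E[\SHE(h,f)^N]\leq
\|h\|_\infty^N\bigl(2\|f\|_1+4\|f\|_\infty\bigr)^Ne^{t\Lambda_N}.
\end{equation}

\step{Step 3. Passage to the limit.}
If $h,f\in C_c(\R^2)$ obey the bounds in \eqref{eq:UBH}, the right-hand side of
\eqref{eq:uniform} is at most $A^Ne^{t\Lambda_N}$. By \eqref{eq:conv},
$\SHE(h,f)\to\SHF(h,f)$ in law, so Fatou's lemma proves \eqref{eq:main} for such
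pairs. Monotone convergence extends \eqref{eq:main} to the pair
$(D_h,C_fG_{\nu_f})$. As $\SHF$ is a positive measure, it then holds for every
Borel pair obeying \eqref{eq:UBH}.

Finally, for $t\geq1$ we have $A^N\leq e^{tNA}$, and \eqref{eq:scales} gives
$NA+\Lambda_N\leq e^{CN}$ with $C$ depending only on $\theta$ and $A$. This
proves \eqref{eq:main2}. \qed

\subsection{Remarks on the proof}

The following outline motivates the construction below. A logarithmic pair
factor of strength $\delta$ absorbs the potential of one pair, provided that it
is cut off at a distance $\rho\approx e^{-2/\delta}$. The cutoff costs an energy
of order at most $\rho^{-2}$. Multiplying the pair factors creates unbounded
cross terms of size $\delta^2/(r_{ij}r_{ik})$. We cancel them with superharmonic
three-body terms of strength $\eta\approx\delta^2$ in $\log\Phi$.

These new terms create cross terms of their own. Each pair lies in about $N$
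triples, so the new cross terms are no larger than the old ones as long as
$\eta N\lesssim\delta$. This leads to $\delta\approx1/N$, and hence to
$\rho^{-2}=e^{O(N)}$.

\section{Construction of the Lyapunov function}\label{sec:construction}

In this section we prove Proposition \ref{prop:lyap}. For $r>0$, define
\[
v(r):=4\log\bigl(1+r^{-1/4}\bigr),\qquad
w(r):=-v'(r)=\frac{1}{r(1+r^{1/4})}.
\]
Both functions are positive and decrease to zero. Moreover,
\begin{equation}\label{eq:vpp}
v''(r)=\Bigl(1+\frac54r^{1/4}\Bigr)w(r)^2\leq\frac{5}{4r}\,w(r).
\end{equation}
We abbreviate $w_{ij}:=w(r_{ij})$.

\subsection{The two-body weight function}

\begin{lemma}\label{lem:two}
Let $\delta>0$, $\rho:=e^{-2/\delta-|\kappa|}$, and $0<\eps<\rho$. There is a
smooth radial function $u$ on $\R^2\setminus\{0\}$ such that
\begin{gather}
0\leq u(y)\leq\delta v(|y|),\qquad|\nabla u(y)|\leq\delta w(|y|),
\label{eq:u1}\\
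\Delta u+|\nabla u|^2+\beta_\eps^2R_\eps\leq\pi\delta\|R\|_\infty\,\rho^{-2}.
\label{eq:u2}
\end{gather}
\end{lemma}

\begin{proof}
Let $m(r):=\int_{|y|\leq r}R(y)\,dy$, so that $m(r)=1$ for $r\geq1$. Set
\[
g(y):=\int_{|y|}^\infty\bigl(m(r/\eps)-m(r/\rho)\bigr)\frac{dr}{r},\qquad
u:=\log\Bigl(1+\frac{\delta}{2}\,g\Bigr).
\]
The difference $m(r/\eps)-m(r/\rho)$ lies in $[0,1]$ and vanishes for
$r\geq\rho$. Since $\rho<1$, we get $u\geq0$ and
\[
|\nabla u(y)|\leq\frac{\delta}{2|y|}\mathbf{1}_{\{|y|\leq1\}}\leq\delta w(|y|).
\]
Integrating from infinity gives $u(y)\leq\delta v(|y|)$, which completes
\eqref{eq:u1}.

Next,
\[
g\leq g(0)=\int_0^{\rho/\eps}m(s)\frac{ds}{s}-\int_0^1m(s)\frac{ds}{s}
=\log\frac{\rho}{\eps}.
\]
By the choice of $\rho$ and \eqref{eq:beta}, it follows that
\[
\frac2\delta\leq\frac2\delta+g\leq\log\eps^{-1}-|\kappa|
\leq\frac{2\pi}{\beta_\eps^2}.
\]
On radial functions $\Delta=r^{-1}\partial_r\,r\,\partial_r$, and
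$m'(|y|)=2\pi|y|R(y)$. Hence $\Delta g=2\pi(R_\rho-R_\eps)$, and
\[
\Delta u+|\nabla u|^2=e^{-u}\Delta e^u
=\frac{2\pi(R_\rho-R_\eps)}{2/\delta+g}
\leq\pi\delta R_\rho-\beta_\eps^2R_\eps.
\]
This proves \eqref{eq:u2}.
\end{proof}

\subsection{The three-body weight function}

\begin{lemma}\label{lem:three}
On $\Omega_3$, the function $T(x_1,x_2,x_3):=v(r_{12}+r_{13})$ satisfies
\begin{gather}
|\nabla_iT|\leq2w_{ij}\qquad\text{for all distinct }i,j\in\{1,2,3\},
\label{eq:T1}\\
\Delta T\leq-\frac18\,w_{12}\,w_{13}.\label{eq:T2}
\end{gather}
\end{lemma}

\begin{proof}
Write $a:=r_{12}$, $b:=r_{13}$, and $s:=a+b$. Then $|\nabla_1s|\leq2$ and
$|\nabla_2s|=|\nabla_3s|=1$, so $|\nabla_iT|\leq2w(s)$. By the triangle
inequality, $s$ is at least as large as each of the three distances. As $w$ is
decreasing, \eqref{eq:T1} follows.

In the plane $\Delta|y|=1/|y|$, so $\Delta s=2/a+2/b=2s/(ab)$. Using
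\eqref{eq:vpp}, $|\nabla s|^2\leq6$, and $1/s\leq s/(4ab)$, we obtain
\[
\Delta T=v''(s)|\nabla s|^2-w(s)\Delta s
\leq\Bigl(\frac{15}{8}-2\Bigr)\frac{s\,w(s)}{ab}
=-\frac{1}{8ab\,(1+s^{1/4})}.
\]
Now \eqref{eq:T2} follows from $1+s^{1/4}\leq(1+a^{1/4})(1+b^{1/4})$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lyap}}

Choose
\[
\delta:=\frac{1}{400N},\qquad\eta:=32\delta^2,
\qquad\text{so that}\quad12\eta N\leq\delta.
\]
Take $u$ from Lemma \ref{lem:two}, where now $\rho=\rho_N$. On $\Omega_N$, define
\begin{equation}\label{eq:Phi}
\Phi:=e^U,\qquad
U(x):=\sum_{i<j}u(x_i-x_j)+\eta\sum_{(i,j,k)}v(r_{ij}+r_{ik}).
\end{equation}

\step{Step 1. The size of $U$.}
By \eqref{eq:u1} and $v(r_{ij}+r_{ik})\leq v(r_{ij})$,
\[
0\leq U\leq(\delta+2\eta N)\sum_{i<j}v(r_{ij})
\leq8\delta\sum_{i<j}\log\bigl(1+r_{ij}^{-1/4}\bigr).
\]
Since $8\delta\leq1/N$, this proves \eqref{eq:size}.

\step{Step 2. The gradient of $U$.}
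Fix $x\in\Omega_N$ and an index $i$. Let $n\neq i$ be an index for which
$r_{in}$ is minimal, and put
\[
S:=\sum_{j\notin\{i,n\}}w_{ij}.
\]
We separate the term $(\nabla u)(x_i-x_n)$ from $\nabla_iU$. By \eqref{eq:u1},
the other pairs contribute at most $\delta S$ in norm.

Every triple that contains $i$ also contains some $j\notin\{i,n\}$, and by
\eqref{eq:T1} it contributes at most $2\eta w_{ij}$. For a given $j$, at most
$6N$ ordered triples contain both $i$ and $j$. All triples together therefore
contribute at most $12\eta NS\leq\delta S$. Consequently,
\[
|\nabla_iU|\leq|(\nabla u)(x_i-x_n)|+2\delta S.
\]
Squaring and using $|(\nabla u)(x_i-x_n)|\leq\delta w_{in}$ in the cross term, we
find
\[
|\nabla_iU|^2\leq|(\nabla u)(x_i-x_n)|^2+4\delta^2(w_{in}+S)S.
\]
The weight $w_{in}$ is the largest of the weights $w_{ij}$. Hence
$S\leq\sum_{k\notin\{i,j\}}w_{ik}$ for every $j\neq i$, and
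\[
(w_{in}+S)S=\sum_{j\neq i}w_{ij}\,S
\leq\sum_{j\neq i}\ \sum_{k\notin\{i,j\}}w_{ij}w_{ik}.
\]
Now sum over $i$. Each unordered pair occurs at most twice as $\{i,n\}$, so
\begin{equation}\label{eq:grad}
|\nabla U|^2\leq2\sum_{i<j}|(\nabla u)(x_i-x_j)|^2
+4\delta^2\sum_{(i,j,k)}w_{ij}w_{ik}.
\end{equation}

\step{Step 3. The Laplacian of $U$.}
By \eqref{eq:T2} and $\eta/8=4\delta^2$,
\begin{equation}\label{eq:lap}
\Delta U\leq2\sum_{i<j}(\Delta u)(x_i-x_j)
-4\delta^2\sum_{(i,j,k)}w_{ij}w_{ik}.
\end{equation}
When \eqref{eq:grad} and \eqref{eq:lap} are added, the sums over triples cancel.
With \eqref{eq:u2}, we arrive at
\begin{align*}
\frac{\frac12\Delta\Phi+V_\eps\Phi}{\Phi}
&=\frac12\bigl(\Delta U+|\nabla U|^2\bigr)+V_\eps\\
&\leq\sum_{i<j}\bigl(\Delta u+|\nabla u|^2+\beta_\eps^2R_\eps\bigr)(x_i-x_j)
\leq\binom N2\pi\delta\|R\|_\infty\,\rho_N^{-2}\leq\Lambda_N.
\end{align*}
This is \eqref{eq:super}. The proofs of Proposition \ref{prop:lyap} and Theorem
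\ref{thm:main} are complete. \qed

\section{Tail probability and ground-state energy}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
Let $q:=C^{-1}\log((\log z)/t)\geq4$ and $N:=\lfloor q\rfloor$. Then
$te^{CN}\leq\log z$ and $N-1\geq q/2$. Markov's inequality and \eqref{eq:main2}
give
\[
\mathbb{P}(\SHF(h,f)\geq z)\leq z^{1-N}\leq z^{-q/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:energy}]
We use Schur's test. Let $0<\eps<\rho_N$ and $t>0$, and let $p(x,y)$ be the
symmetric non-negative kernel of $\exp(-t\mathscr{H}^\theta_{N;\eps})$. By
\eqref{eq:ito}, $\int p(x,y)\Phi(y)\,dy\leq e^{t\Lambda_N}\Phi(x)$ for almost
every $x$. For $\psi\in L^2(\R^{2N})$, integrate the inequality
\[
2|\psi(x)\psi(y)|\leq|\psi(x)|^2\frac{\Phi(y)}{\Phi(x)}
+|\psi(y)|^2\frac{\Phi(x)}{\Phi(y)}
\]
against $p$. The result is
$\langle\psi,\exp(-t\mathscr{H}^\theta_{N;\eps})\psi\rangle
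\leq e^{t\Lambda_N}\|\psi\|_2^2$, which means that
$\mathscr{H}^\theta_{N;\eps}\geq-\Lambda_N$. A common lower bound is preserved
under strong resolvent convergence \cite[Theorem VIII.24]{RS}, so
$\mathscr{H}^\theta_N\geq-\Lambda_N$ as well.
\end{proof}

\end{document}
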